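\documentclass[11pt]{amsart}
\usepackage{microtype}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[Families of curves with prescribed curvature]{A Sharp $h$-Principle for Families of Curves with Prescribed Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Riemannian manifold of dimension at least three, we show that the curvatures $\kappa>0$ of any continuous family of curves can be raised to any prescribed functions $\tilde\kappa\geq\kappa$. The deformation is $\C^1$-small, preserves arclength, and fixes the curves with $\tilde\kappa\equiv\kappa$. For $\C^k$ data it produces $\C^k$ curves which vary continuously in $\C^{\lfloor k/2\rfloor+1}$, and this exponent is optimal. No derivatives are lost when $\tilde\kappa-\kappa$ has comparable maximum and minimum. In particular, for $2\leq k\leq\infty$, the $\C^k$ curves or knots of constant curvature form a strong deformation retract of those with nonvanishing curvature. The proof combines convex integration with a matching of moments.
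\end{abstract}

\maketitle

\section{Introduction}
Ghomi and Raffaelli \cite{GR1} showed that a path of curves with nonvanishing curvature in $\R^{n\geq3}$, whose two ends have constant curvature, is $\C^1$-close to a path of curves of constant curvature with the same ends. Their theorem involves a single parameter, gives continuity in the $\C^2$ topology, and does not specify the curvature along the new path. Here we allow arbitrary parameter spaces and ambient manifolds, and determine both the range of attainable curvatures and the order of continuity.

Let $M$ be a smooth connected Riemannian manifold without boundary, of dimension $n\geq3$, and $\Gamma$ be either $[0,1]$ or $\R/\Z$. We embed $M$ isometrically in some $\R^d$ \cite{nash2,gromov}, which defines the $\C^k$-norms $|\cdot|_k$ of maps $\Gamma\to M$. An immersion $f$ with unit tangent $T$ has \emph{curvature} $\kappa:=|\nabla_TT|$. For $2\leq k\leq\infty$, let $\N^k(\Gamma,M)$ be the space of $\C^k$ immersions with $\kappa>0$, with the $\C^k$ topology. Throughout, $P$ is a metrizable space. Maps $f_p$, $p\in P$, form a \emph{$\C^k$-family} if $p\mapsto f_p$ is continuous in the $\C^k$ topology.

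\begin{thm}\label{thm:main}
Let $f_p\in\N^k(\Gamma,M)$, $2\leq k\leq\infty$, be a $\C^k$-family with curvatures $\kappa_p$, and $\tilde\kappa_p\geq\kappa_p$ be a $\C^{k-2}$-family of functions on $\Gamma$. For every continuous $\epsilon\colon P\to(0,\infty)$ there are curves $\tilde f_p\in\N^k(\Gamma,M)$ with curvatures $\tilde\kappa_p$ such that
\begin{enumerate}
\item $|\tilde f_p'|=|f_p'|$ and $|\tilde f_p-f_p|_1\leq\epsilon(p)$;
\item $\tilde f_p=f_p$ outside the $\epsilon(p)$-neighborhood of $\{\tilde\kappa_p\neq\kappa_p\}\subset\Gamma$, and so $\tilde f_p=f_p$ whenever $\tilde\kappa_p\equiv\kappa_p$;
\item $\tilde f_p$ is a $\C^{\lfloor k/2\rfloor+1}$-family, and so a $\C^k$-family when $k=2$ or $\infty$;
\item $\tilde f_p$ is a $\C^k$-family on every open subset of $P$ where, for some constant $K$,
$$\max(\tilde\kappa_p-\kappa_p)\leq K\min(\tilde\kappa_p-\kappa_p).$$
\end{enumerate}
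Moreover, if $f_p$ is $\C^{l}$ and $\tilde\kappa_p$ is $\C^{l-2}$, for some $p$ and $l>k$, then $\tilde f_p$ is $\C^{l}$.
\end{thm}

Applied on $P\times[0,1]$ to the functions $(1-t)\kappa_p+t\tilde\kappa_p$, the theorem gives a homotopy from $f_p$ to curves of curvature $\tilde\kappa_p$. Thus it is a $\C^1$-dense $h$-principle \cite{gromov}, which is fully parametric, and relative in both $P$ and $\Gamma$. The main result of \cite{GR1} is the case $M=\R^n$, $P=[0,1]$, $k=2$, $\tilde\kappa_p=\max\kappa_p$, together with the last sentence of the theorem.

None of the conditions $\tilde\kappa_p\geq\kappa_p$, $\kappa_p>0$, and $n\geq3$ can be dropped. The first is necessary for $\C^1$-approximation, as Wasem observed \cite[Prop.~1.2]{wasem}. The second is needed because the once and twice covered circles in $\R^3$ are regularly homotopic, but not through curves with $\kappa>0$ \cite{feldman1}. The third is needed because a plane curve with $\kappa>0$ is determined, up to congruence, by its speed and curvature. It is natural to expect that $\tilde f_p$ can always be chosen to be a $\C^k$-family. This is false for every $2<k<\infty$, and the exponent in item (3) is best possible:

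\begin{thm}\label{thm:sharp}
Let $2\leq k<\infty$, and $f\colon\R/\Z\to\R^n$ trace a unit circle once with constant speed. There is a $\C^{k-2}$-family of smooth functions $\tilde\kappa_t\geq1$, $t\in[0,1]$, with $\tilde\kappa_0\equiv1$, such that closed curves $\tilde f_t$ with curvature $\tilde\kappa_t$ and $|\tilde f_t'|=|f'|$ cannot converge to $f$ in $\C^{\lfloor k/2\rfloor+2}$ as $t\to0$.
\end{thm}

For constant curvature, item (4) lets us avoid this loss. Take $P=\N^k(\Gamma,M)\times[0,1]$, and assign to $p=(f,t)$ the curve $f$ and the function
$$
\tilde\kappa_p:=(1-t)\kappa+t(2\max\kappa-\min\kappa).
$$
Then (4) applies with $K=2$, and $\tilde\kappa_p\equiv\kappa$ when $t=0$ or $\kappa$ is constant. We may also restrict $P$ to embedded curves, and take $\epsilon(p)$ smaller than the $\C^1$-distance from $f$ to the maps which are not embeddings. This proves:

\begin{cor}\label{cor:retract}
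For $2\leq k\leq\infty$, the curves of constant curvature form a strong deformation retract of $\N^k(\Gamma,M)$, by a deformation which preserves speed and is arbitrarily $\C^1$-small. The same holds within the embedded curves.
\end{cor}

In particular, the homotopy and isotopy classifications in \cite{GR1} hold for deformations which are continuous in $\C^k$. The higher homotopy groups can be computed as well. Let $V_2M$ be the bundle of orthonormal $2$-frames of $M$, and $N:=\nabla_TT/\kappa$. By the $h$-principle of Feldman and Gromov \cite{feldman2}, \cite[\S2.4]{gromov}, the map $f\mapsto(f,T,N)$ is a weak homotopy equivalence $\N^k(\Gamma,M)\to\C^0(\Gamma,V_2M)$ when $n\geq3$. Hence:

\begin{cor}
For $2\leq k\leq\infty$, the space of closed $\C^k$ curves of constant positive curvature in $M$ is weakly homotopy equivalent to the free loop space of $V_2M$. For $M=\R^3$ it is weakly homotopy equivalent to $\SO(3)\times\Omega\SO(3)$.
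\end{cor}

Since equality is allowed in $\tilde\kappa_p\geq\kappa_p$, we can also fix the length and the value of the curvature at the same time. Taking $\tilde\kappa_p:=(1-t)\kappa+tc$ and using item (3), we obtain:

\begin{cor}\label{cor:fixed}
Let $k=2$ or $\infty$, and $L,c>0$. The $\C^k$ curves $\Gamma\to M$ of length $L$ with $\kappa\equiv c$ form a strong deformation retract of those of length $L$ with $0<\kappa\leq c$. The same holds within the embedded curves.
\end{cor}

So two smooth knots of length $L$ and curvature $1$ are isotopic through such knots exactly when they are isotopic through knots of length $L$ with $0<\kappa\leq1$. The functions in Theorem \ref{thm:sharp} are not constant, and we do not know whether Corollary \ref{cor:fixed} holds for $2<k<\infty$.

To prove Theorem \ref{thm:main} we divide $\tilde\kappa^2-\kappa^2$ into small pieces $h$ supported on short arcs. On each arc we prescribe a new curvature vector, of squared length $\kappa^2+h$, by adding an oscillation $w$ normal to the osculating plane. The speed and curvature are then exact, and it remains to make the new arc rejoin the old one. To leading order, this requires that $|w|^2$ and $h$ have the same mass, mean, and variance. So we take for $w$ a fixed smooth wave packet, translated and scaled to match these three numbers, and correct it by the contraction principle. We never extract the square root of $h$, and we need no nonflatness assumption on the curve. The exponent $\lfloor k/2\rfloor+1$ comes from an inequality between the mass and the variance of $h$.

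Section \ref{sec:moments} contains this inequality and the construction of the wave packets. Theorem \ref{thm:sharp} is proved in Section \ref{sec:circle}. In Section \ref{sec:ode} we describe how an arc responds to a change of its curvature vector, and in Section \ref{sec:arcs} we solve the closing problem. Section \ref{sec:proof} assembles the local solutions into a proof of Theorem \ref{thm:main}.

Knots of constant curvature in $\R^3$ go back to Koch and Engelhardt \cite{koch} and McAtee \cite{mcatee} in the $\C^2$ case, and to Ghomi \cite{ghomi} in the smooth case. For a single curve in $\R^n$ and $\tilde\kappa>\kappa$, approximation by curves of curvature $\tilde\kappa$ is due to Wasem \cite{wasem} in class $\C^2$, and to Ghomi and Raffaelli \cite{GR2} in class $\C^k$ with the speed preserved. Our use of normal oscillations, and the division into stages and steps, come from Nash and Kuiper \cite{nash1,kuiper}, whose method was adapted to curvature in \cite{wasem}. Adjusting finitely many parameters of a bump, by solving an averaged system, appears in \cite[Lem.~3.1]{GR1}. The halving of derivatives is analogous to Bony's theorem \cite{bony} that a nonnegative $\C^{2j}$ function of one variable is a sum of two squares of $\C^j$ functions, although we do not use that result.

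\section{Moments and Wave Packets}\label{sec:moments}
We begin with a standard interpolation property.

\begin{lem}\label{lem:interp}
Let $\zeta_i$ be $\C^a$ maps, $a\geq0$, on intervals $[-R_i,R_i]$ with $R_i\to\infty$. If $\zeta_i$ are bounded in $L^1$, or in $L^2$, and $|\zeta_i^{(a)}|_0\to0$, then $\zeta_i\to0$ in $\C^a$ on every compact interval.
\end{lem}
\begin{proof}
The difference between $\zeta_i$ and its Taylor polynomial of degree less than $a$ at $0$ tends to zero in $\C^a$ on compact intervals. So these polynomials are bounded, and each of their limit points lies in $L^1(\R)$ or $L^2(\R)$. Such a polynomial is zero.
\end{proof}

Let $h\geq0$ be a continuous function on $\R$ with compact support, $h\not\equiv0$. Define its \emph{center} $\bar s$, \emph{width} $r$, and \emph{height} $m$ by
$$
\bar s:=\frac{\int sh}{\int h},\qquad r^2:=\frac{\int(s-\bar s)^2h}{\int h},\qquad m:=\frac1r\int h.
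$$
Then $\hat h(\sigma):=h(\bar s+r\sigma)/m$ satisfies
\begin{equation}\label{eq:moments}
\int\hat h=\int\sigma^2\hat h=1,\qquad\int\sigma\hat h=0,\qquad\int_{|\sigma|\geq R}\hat h\leq R^{-2}.
\end{equation}

\begin{lem}\label{lem:height}
If $h$ is $\C^a$, $a\geq0$, then $m\leq C_a\,r^a|h^{(a)}|_0$, where $C_a$ depends only on $a$.
\end{lem}
\begin{proof}
We have $\int\hat h=1$ and $\int_{-2}^2\hat h\geq3/4$. So, by Lemma \ref{lem:interp}, the quantity $|\hat h^{(a)}|_0=r^a|h^{(a)}|_0/m$ has a positive lower bound independent of $h$.
\end{proof}

Fix an even function $\phi\in\C_c^\infty((-2,2))$ with $\int\phi^2=\int\sigma^2\phi^2=1$. Thus $\phi^2$ and $\hat h$ have the same moments of order at most $2$. Fix an integer $J\geq3$, set
$$
\gamma(\theta):=\sqrt{2/(n-2)}\,(\cos\theta,\cos2\theta,\dots,\cos d\theta)\in\R^d,
$$
and let $\gamma_J$ be the periodic map of mean zero with $\gamma_J^{(J)}=\gamma$. For $\lambda\geq1$, and a polynomial $b$ of degree at most $2$ with $|b|\leq1/2$ on $[-2,2]$, define the \emph{wave packet}
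$$
W:=\lambda^{-J}\psi^{(J)},\qquad\text{where}\quad\psi(\sigma):=\phi(\sigma)\sqrt{1+b(\sigma)}\,\gamma_J(\lambda\sigma).
$$
Using all $d$ directions at once will spare us the choice of a normal field along the curves, which may not exist continuously in $p$.

\begin{lem}\label{lem:packet}
The following estimates hold, together with their first derivatives with respect to $b$. Here $i=0,1,2$, the integer $a\geq0$ is arbitrary, and the constants depend only on $n$, $d$, $J$, $a$.
\begin{enumerate}
\item[(i)] $W^{(a)}=O(\lambda^a)$, and $\int_{-2}^\sigma W=O(1/\lambda)$.
\item[(ii)] If $\Pi\colon\R^d\to\R^{n-1}$ is a partial isometry of rank $n-2$, then
$$\int\sigma^i|\Pi W|^2=\int\sigma^i\phi^2(1+b)+O(1/\lambda).$$
\item[(iii)] If $G\in\C^a([-2,2])$, then $\int GW=O(|G|_a\lambda^{-a})$.
\item[(iv)] If $0\leq j\leq J-3$, $G\in\C^j([-2r,2r])$, and $\omega$ is the modulus of continuity of $G^{(j)}$, then
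$$\int\sigma^iG(r\sigma)W(\sigma)\,d\sigma=O\big(\tau^j\omega(\tau)\big),\qquad\text{where}\quad\tau:=r/\lambda.$$
\end{enumerate}
\end{lem}
\begin{proof}
Item (i) follows from $\psi^{(a)}=O(\lambda^a)$. By the Leibniz rule, $W$ is a sum of terms $\lambda^{-l}A_l(\sigma)\gamma_J^{(J-l)}(\lambda\sigma)$, $0\leq l\leq J$, where $A_l\in\C_c^\infty((-2,2))$ and $A_0=\phi\sqrt{1+b}$. The periodic factors have mean zero, so repeated integration by parts gives (iii). The mean of $|\Pi\gamma|^2$ is $\operatorname{trace}(\Pi^t\Pi)/(n-2)=1$. Since $W=A_0\gamma(\lambda\sigma)+O(1/\lambda)$, one integration by parts gives (ii).

For (iv), the identity $\sigma\psi^{(J)}=(\sigma\psi)^{(J)}-J\psi^{(J-1)}$ and its iterate show that $\sigma^i\psi^{(J)}$ is a linear combination of $(\sigma^{i-l}\psi)^{(J-l)}$, $0\leq l\leq i$. As $J-2\geq j+1$, we may write $\sigma^iW=\lambda^{-j-1}U^{(j+1)}$, where $U$ is supported in $(-2,2)$, $U=O(1)$, and $U'=O(\lambda)$. So the integral in (iv) equals
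$$
(-\tau)^j\int G^{(j)}(r\sigma)\,\lambda^{-1}U'(\sigma)\,d\sigma.
$$
Extend $G^{(j)}$ continuously by constants, and let $G_*(s)$ be its average on $[s,s+\tau]$. Then $|G_*-G^{(j)}|\leq\omega(\tau)$ and $|G_*'|\leq\omega(\tau)/\tau$. Replacing $G^{(j)}$ by $G_*$, and integrating by parts once more, yields (iv). Differentiation in $b$ only changes the smooth amplitudes, so the same arguments apply to the derivatives.
\end{proof}

\section{Loss of Derivatives near a Circle}\label{sec:circle}
Here we show, by a weighted form of Wirtinger's inequality, that a concentrated increase in the curvature of a circle forces an equally concentrated oscillation.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We use arclength $s\in[-\pi,\pi]$ as the parameter. Put $j:=\lfloor k/2\rfloor\geq1$. Choose $H\in\C_c^\infty((-1,1))$ with $H\geq0$ and $\int H=1$, and set
$$
h_t(s):=t^{2j}H(s/t),\qquad h_0:=0,\qquad\tilde\kappa_t:=\sqrt{1+h_t}.
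$$
This is a $\C^{k-2}$-family, since $k-2\leq2j-1$. Suppose that $\tilde f_t\to f$ in $\C^{j+2}$. Then $T:=\tilde f_t'$ satisfies $|T|=1$, $|T'|^2=1+h_t$, and $\int T=0$. Let $Z$ be obtained from $T$ by deleting its Fourier modes $\pm1$. Since $f'$ has no other modes, $|Z|_{j+1}\to0$ as $t\to0$.

For a $\C^1$ map $Y=\sum_{l\in\Z}c_le^{ils}$, consider the quadratic form
\begin{align*}
Q(Y)&:=\int\Big((1-\cos s)|Y'|^2-(1-2\cos s)|Y|^2\Big)ds\\
&=2\pi\sum(l^2-1)|c_l|^2-2\pi\sum(l-1)(l+2)\operatorname{Re}\lan c_l,c_{l+1}\ran\\
&=\int|Y|^2+\pi\sum(l-1)(l+2)|c_{l+1}-c_l|^2.
\end{align*}
When $c_0=0$, the second expression does not involve $c_{\pm1}$. So $Q(Z)=Q(T)$. In the third expression only the terms $l=-1,0$ can be negative, and they vanish for $Z$. Therefore
$$
\int|Z|^2\leq Q(Z)=Q(T)=\int(1-\cos s)h_t\leq\tfrac12t^{2j+3}.
$$
Since $s^2\leq5(1-\cos s)$ on $[-\pi,\pi]$, it follows that
$$
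\int s^2|Z'|^2\leq5\Big(Q(Z)+3\int|Z|^2\Big)\leq10\,t^{2j+3}.
$$
On the other hand,
$$
\int|Z'|^2\geq\int\big(|Z'|^2-|Z|^2\big)=\int\big(|T'|^2-|T|^2\big)=t^{2j+1}.
$$
So $\zeta_t(\sigma):=Z(t\sigma)/t^{j+1}$, defined for $|\sigma|\leq\pi/t$, satisfies
$$
\int|\zeta_t|^2\leq\tfrac12,\qquad\int\sigma^2|\zeta_t'|^2\leq10,\qquad\int|\zeta_t'|^2\geq1.
$$
Hence $\int_{-5}^5|\zeta_t'|^2\geq3/5$ for small $t$. But $|\zeta_t^{(j+1)}|_0=|Z^{(j+1)}|_0\to0$, which contradicts Lemma \ref{lem:interp}.
\end{proof}

\section{Perturbation of the Curvature Vector}\label{sec:ode}
Let $I$ be a compact interval, $f\colon I\to M$ be a unit speed $\C^2$ curve, and $\II$ be the second fundamental form of $M$ in $\R^d$. Choose a Bishop frame \cite{bishop} along $f$, that is, an orthonormal frame $F=(f,T,E_1,\dots,E_{n-1})$ of $M$ with
\begin{equation}\label{eq:bishop}
f'=T,\qquad T'=\sum u_\alpha E_\alpha+\II(T,T),\qquad E_\alpha'=-u_\alpha T+\II(T,E_\alpha).
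\end{equation}
It is unique up to a constant element of $\mathrm{O}(n-1)$. We call $u\colon I\to\R^{n-1}$ the \emph{curvature vector}. Note that $u_\alpha=\lan f'',E_\alpha\ran$ and $|u|=\kappa$.

Near $(f,T)$, a point $(\tilde f,\tilde T)$ of the unit tangent bundle of $M$ has coordinates $z=(y,x,\xi)\in\R^{n-1}\times\R^{n-1}\times\R$, given by
$$
y_\alpha:=\lan\tilde T,E_\alpha\ran,\qquad x_\alpha:=\lan\tilde f-f,E_\alpha\ran,\qquad\xi:=\lan\tilde f-f,T\ran.
$$
Project $T^\perp\subset T_fM$ orthogonally to $\tilde T^\perp\subset T_{\tilde f}M$, and let $\tilde E_\alpha$ be the image of $E_\alpha$ under the isometric factor in the polar decomposition of this projection. For small $z$, the vectors $\tilde f$, $\tilde T$, $\tilde E_\alpha$ are smooth functions of $(F,z)$. Given a continuous map $g\colon I\to\R^{n-1}$, consider the system
\begin{equation}\label{eq:system}
\tilde f'=\tilde T,\qquad\tilde T'=\sum(u_\alpha+g_\alpha)\tilde E_\alpha+\II(\tilde T,\tilde T).
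\end{equation}
Its solutions are unit speed curves in $M$ with curvature $|u+g|$.

\begin{lem}\label{lem:ode}
The system \eqref{eq:system} has the form
\begin{equation}\label{eq:z}
z'=Az+(g+Sg,0,0)+R,\qquad
A=\begin{pmatrix}A_1&A_2&A_3\\ \Id&0&-u\\0&u^t&0\end{pmatrix},
\end{equation}
where $A(F,u)$, $S(F,z)$, $R(F,u,z)$ are smooth functions determined by $M$, and $S$, $R$, $\partial_zR$ vanish at $z=0$.
\end{lem}
\begin{proof}
By \eqref{eq:bishop} and \eqref{eq:system}, $y_\alpha'=\lan\tilde T',E_\alpha\ran+\lan\tilde T,E_\alpha'\ran$ is a smooth function of $(F,u,z,g)$, which is affine in $g$ and equals $g_\alpha$ at $z=0$. Also
\begin{align*}
x_\alpha'&=y_\alpha-u_\alpha\xi+\lan\tilde f-f,\II(T,E_\alpha)\ran,\\
\xi'&=\lan u,x\ran-\tfrac12|\tilde T-T|^2+\lan\tilde f-f,\II(T,T)\ran.
\end{align*}
The component of $\tilde f-f$ normal to $T_fM$ vanishes to second order at $z=0$, and so does $|\tilde T-T|^2$.
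\end{proof}

\begin{note}\label{note:reg}
If $f$ is $\C^{j+2}$, then $F$ is $\C^{j+1}$ and $u$ is $\C^j$. If also $g$ is $\C^j$, then a solution $z$ is $\C^{j+1}$. So $\tilde T$ is $\C^{j+1}$, and $\tilde f$ is $\C^{j+2}$. Likewise, the solution with $z=0$ at an end of $I$ gives a curve $\tilde f$ which depends continuously in $\C^{j+2}$ on $f\in\C^{j+2}$, $g\in\C^j$, and the initial frame.
\end{note}

Fix a proper continuous function $\rho\colon M\to[0,\infty)$. For $\Lambda\geq1$ and $0<\delta<1$, we call $f$ a \emph{$(\Lambda,\delta)$-arc} if
$$
\rho\circ f\leq\Lambda,\qquad1/\Lambda\leq\kappa\leq\Lambda,\qquad|I|\leq\delta,\qquad\osc f''\leq\delta,
$$
where $\osc$ denotes the diameter of the image. Unless stated otherwise, constants $C$ and those implied by $O(\cdot)$ will depend only on $M$, $J$, and $\Lambda$. On such an arc $(F,u)$ stays in a compact set determined by $\Lambda$. So \eqref{eq:z} is defined, with uniform bounds, for $|z|\leq1/C$. Furthermore $\osc F$ and $\osc u$ are $O(\delta)$.

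\begin{lem}\label{lem:psi}
Let $f$ be a $(\Lambda,\delta)$-arc with $0\in I$, and let $\Psi'=-\Psi A$, $\Psi(0)=\Id$. Then, for $v\in\R^{n-1}$,
$$
\Psi(s)(v,0,0)=\big(Y_0(s)v,\;sY_1(s)v,\;s^2Y_2(s)v\big),
$$
where $Y_0=\Id+O(\delta)$, $Y_1=-\Id+O(\delta)$, and $Y_2=\frac12u(0)^t+O(\delta)$. The maps $Y_i$ depend continuously in $\C^j$ on $f\in\C^{j+2}$, the initial frame, and the position of the origin in $I$.
\end{lem}
\begin{proof}
Write $\Psi=\Id+sX$, where $X(s):=-\int_0^1(\Psi A)(ts)\,dt$. Since $\Psi A=A+O(\delta)$, the blocks of $X$ satisfy
$$
X_{21}=-\Id+O(\delta),\qquad X_{31}=O(\delta),\qquad X_{32}=-u(0)^t+O(\delta).
$$
By the form of $A$, we have $\Psi_{31}'=-\Psi_{31}A_1-\Psi_{32}=-s(X_{31}A_1+X_{32})$. So all the claims hold for
$$
Y_0:=\Psi_{11},\qquad Y_1:=X_{21},\qquad Y_2(s):=-\int_0^1t\,(X_{31}A_1+X_{32})(ts)\,dt,
$$
since $A$ depends continuously in $\C^j$ on the data.
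\end{proof}

\section{Increasing the Curvature of Short Arcs}\label{sec:arcs}
We now prove the local form of Theorem \ref{thm:main}. The intervals $I_p$ below have continuously varying endpoints, and families of maps on them are compared by identifying $I_p$ affinely with $[0,1]$.

\begin{thm}\label{thm:local}
Given $M$ and $2\leq k\leq\infty$, there are continuous functions $\delta(\Lambda)\in(0,1)$ and $C_*(\Lambda)\geq1$ with the following property. Let $\Lambda_p\geq1$ be continuous in $p$, $f_p\colon I_p\to M$ be a $\C^2$-family of $(\Lambda_p,\delta(\Lambda_p))$-arcs, and $h_p$ be a $\C^{k-2}$-family of functions supported in the middle quarter of $I_p$, with $0\leq h_p\leq\delta(\Lambda_p)^2$. Then there is a $\C^2$-family of unit speed curves $\tilde f_p\colon I_p\to M$ with curvature $(\kappa_p^2+h_p)^{1/2}$ such that
\begin{enumerate}
\item[(a)] $\tilde f_p=f_p$ near $\partial I_p$;
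\item[(b)] $|\tilde f_p-f_p|_2\leq C_*(\Lambda_p)\,|h_p|_0^{1/2}$;
\item[(c)] $\tilde f_p$ is $\C^l$ whenever $f_p$ is $\C^l$ and $h_p$ is $\C^{l-2}$;
\item[(d)] if $f_p$ is a $\C^{\lfloor k/2\rfloor+1}$-family, then so is $\tilde f_p$;
\item[(e)] if $f_p$ is a $\C^k$-family on an open set where the widths of the nonzero $h_p$ are bounded away from zero, then $\tilde f_p$ is a $\C^k$-family there.
\end{enumerate}
\end{thm}
\begin{proof}
There are five parts: (I) we define a perturbation of the curvature vector with $2n-1$ parameters; (II) we solve \eqref{eq:z} from both ends of the arc; (III) we compute the mismatch between the two solutions; (IV) we choose the frequency and remove the mismatch; (V) we check continuity in $p$.

Set $J:=k+1$ if $k<\infty$, and $J:=3$ if $k=\infty$. If $h_p\equiv0$, put $\tilde f_p:=f_p$. Until part (V) we fix $p$ with $h_p\not\equiv0$ and omit it from the notation. The argument works for all $\delta$ below a threshold which depends on $\Lambda$, and the constants may be taken monotone in $\Lambda$. So $\delta(\Lambda)$ and $C_*(\Lambda)$ can be chosen continuous.

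\smallskip
\textbf{(I)}
Translate $I$ so that $h$ has center $0$. Let $r$, $m$ be its width and height, and put $\sigma:=s/r$. Since $h$ is supported in an interval of radius $|I|/8$, we have $r\leq|I|/8$, and so $[-2r,2r]$ lies in the interior of $I$. By Lemma \ref{lem:height},
\begin{equation}\label{eq:m}
m\leq C|h|_0\leq C\delta^2.
\end{equation}
Let $\nu:=u/\kappa$, and write $v^\perp$ for the component of $v\in\R^{n-1}$ orthogonal to $\nu(s)$. Define a partial isometry $\Pi(s)\colon\R^d\to\R^{n-1}$ of rank $n-2$ by
$$
\Pi(s)V:=\big(\lan V,E_1(s)\ran,\dots,\lan V,E_{n-1}(s)\ran\big)^\perp.
$$
Then $\kappa$, $\nu$, $\Pi$ differ by $O(\delta)$ from their values $\kappa_0$, $\nu_0$, $\Pi_0$ at $s=0$.

The parameters are pairs $\beta=(b,c)$, where $b$ is a real polynomial of degree at most $2$, and $c$ is a polynomial of degree at most $1$ with values in the orthogonal complement of $\nu_0$ in $\R^{n-1}$. They form a vector space of dimension $3+2(n-2)=2n-1$. Let $B$ be the closed ball of radius $1/2$ for the norm $\max_{[-2,2]}(|b|+|c|)$. For $\beta\in B$ and $\lambda\geq1/\delta$, let $W$ be the wave packet of Section \ref{sec:moments}, and set
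$$
w:=\sqrt m\,\Pi(s)W(\sigma)+m\,\phi(\sigma)^2c(\sigma)^\perp,\qquad
g:=w+\Big(\sqrt{\kappa^2+h-|w|^2}-\kappa\Big)\nu.
$$
Since $w=O(\sqrt m)=O(\delta)$, the radicand is at least $\kappa^2/2$ for small $\delta$. As $w\perp\nu$,
\begin{equation}\label{eq:exact}
|u+g|^2=\kappa^2+h.
\end{equation}
Also $g$ vanishes near $\partial I$.

Through part (IV), estimates written with $O(\cdot)$ hold for the first derivatives in $\beta$ as well. Let $\chi$ be the sum of $\hat h$ and the indicator function of $[-2,2]$. Then $\int(1+\sigma^2)\chi\,d\sigma\leq C$. We have $|w|^2=m|\Pi_0W|^2+O(\delta m\chi)$, while $h-|w|^2=O(m\chi)$ and $m\chi\leq C\delta^2$. Expanding the square root gives
\begin{equation}\label{eq:g}
g=\sqrt m\,\Pi W+mv,\qquad
v=\phi^2c+\frac{\hat h-|\Pi_0W|^2}{2\kappa_0}\,\nu_0+O(\delta\chi).
\end{equation}
In particular $v=O(\chi)$ and $g=O(\sqrt m\,\chi)$.

\smallskip
\textbf{(II)}
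On each side of $0$, let $z$ be the solution of \eqref{eq:z} which vanishes at the corresponding end $s_*$ of $I$. We claim that it exists up to $0$, and that
\begin{equation}\label{eq:zbound}
z=O\Big(\frac{\delta\sqrt m\,r}{1+\sigma^2}\Big).
\end{equation}
First note that $\int_{s_*}^sg$ obeys this bound. For $|\sigma|\geq2$ the integral is $O(mr/\sigma^2)$ by \eqref{eq:moments}, since $w=0$ there. For $|\sigma|\leq2$ it is $O\big(\sqrt m\,r(1/\lambda+\delta)+mr\big)$, by \eqref{eq:g}, Lemma \ref{lem:packet}(i), and $\Pi=\Pi_0+O(\delta)$. Both bounds suffice by \eqref{eq:m}.

As long as $|z|\leq1/C$, we have $|z'-(g,0,0)|\leq C|z|$. So Gronwall's inequality bounds $|z(s)|$ by a constant times the maximum of $|\int_{s_*}^tg|$, for $t$ between $s_*$ and $s$. This gives the bound for $z$, and hence its existence for small $\delta$. If a dot denotes a derivative in $\beta$, then
$$
|\dot z'-(\dot g,0,0)|\leq C\big(|\dot z|+|z||\dot g|\big),
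$$
and $\dot g$, $\dot z$ vanish for $|\sigma|\geq2$. A second application of Gronwall's inequality gives the bound for $\dot z$.

\smallskip
\textbf{(III)}
Integrating $(\Psi z)'$ on both sides of $0$, we obtain
$$
z(0^-)-z(0^+)=\int_I\Psi\big((g+Sg,0,0)+R\big)\,ds.
$$
Let $D(\beta)$ be this vector, with its three blocks divided by $mr$, $mr^2$, $mr^3$ respectively. For a map $V$ into $\R^{n-1}$ put
$$
\mathcal Y[V]:=\int\big(Y_0V,\;\sigma Y_1V,\;\sigma^2Y_2V\big)\,d\sigma,
$$
where $Y_i$ is evaluated at $s=r\sigma$. By Lemma \ref{lem:psi}, the term $g+Sg$ contributes $\mathcal Y[g+Sg]/m$ to $D$. By Lemma \ref{lem:ode} and \eqref{eq:zbound},
$$
Sg=O\Big(\frac{\delta mr\chi}{1+\sigma^2}\Big),\qquad R=O\Big(\frac{\delta^2mr^2}{(1+\sigma^2)^2}\Big).
$$
So $Sg$ contributes $O(\delta r)$. Since $\int_I\Psi R\,ds=O(\delta^2mr^3)$ and $r\leq1$, the term $R$ contributes $O(\delta^2)$. Thus
$$
D=\mathcal E/\sqrt m+\mathcal Y[v]+O(\delta),\qquad\text{where}\quad\mathcal E(b,\lambda):=\mathcal Y[\Pi W].
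$$
In $\mathcal Y[v]$ we may replace $Y_i$ by the constant matrices of Lemma \ref{lem:psi}, at a cost of $O(\delta)$. Then only the moments of $v$ of order at most $2$ matter. Those of $\hat h$ equal those of $\phi^2$, and those of $|\Pi_0W|^2$ are given by Lemma \ref{lem:packet}(ii). So \eqref{eq:g} yields
\begin{equation}\label{eq:D}
D(\beta)=\mathcal L\beta+\mathcal E(b,\lambda)/\sqrt m+O(\delta),
\end{equation}
where $\mathcal L$ is the linear map
$$
\mathcal L\beta:=\int\Big(v_\beta,\;-\sigma v_\beta,\;\frac{\kappa_0\sigma^2}2\lan\nu_0,v_\beta\ran\Big)d\sigma,\qquad
v_\beta:=\phi^2\Big(c-\frac{b}{2\kappa_0}\nu_0\Big).
$$
If $\mathcal L\beta=0$, then $b$ is orthogonal to $1,\sigma,\sigma^2$, and $c$ is orthogonal to $1,\sigma$, with respect to $\phi^2d\sigma$. Hence $\beta=0$. So $\mathcal L$ is an isomorphism onto $\R^{2n-1}$, and $|\mathcal L^{-1}|\leq C$ because $(\kappa_0,\nu_0)$ ranges in a compact set.

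\smallskip
\textbf{(IV)}
We must take $\lambda$ large enough to control the middle term in \eqref{eq:D}, but part (V) requires that it be no larger than necessary. Let $e(\lambda)$ be the supremum, over $\lambda'\geq\lambda$, of the $\C^1$-norm of $b\mapsto\mathcal E(b,\lambda')$. By Lemma \ref{lem:packet}(iv) with $j=0$, this is a continuous nonincreasing function on $[1,\infty)$ which tends to zero. We define $\lambda$ as the unique solution of
\begin{equation}\label{eq:lambda}
\frac1\lambda+\frac{e(\lambda)}{\sqrt m}=\delta.
\end{equation}
Then $\lambda\geq1/\delta$, and $\beta-\mathcal L^{-1}D(\beta)=O(\delta)$ together with its derivative. For small $\delta$ this map is a contraction of $B$ into itself. So $D$ has exactly one zero $\beta$ in $B$.

For this $\beta$, the map $z$ solves \eqref{eq:z} on all of $I$ and vanishes near $\partial I$. Let $\tilde f$ be the corresponding curve. It satisfies (a), and has the required curvature by \eqref{eq:exact}. By \eqref{eq:bishop} and \eqref{eq:system}, $|\tilde f-f|_2\leq C(|z|_0+|g|_0)$, which gives (b) by \eqref{eq:m} and \eqref{eq:zbound}. Since $W$ and $\phi$ are smooth, (c) follows from Note \ref{note:reg}. A change of Bishop frame acts on $u,g,x,y,c$ by one orthogonal matrix, and commutes with the whole construction. So $\tilde f$ does not depend on the frame.

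\smallskip
\textbf{(V)}
Let $p\to p_0$ along a sequence, and choose convergent initial frames. We may pass to subsequences freely, and constants may now depend on the sequence. By Note \ref{note:reg} it suffices to show that $g_p\to g_{p_0}$ in $\C^j$, where $g_p:=0$ if $h_p\equiv0$. Here $j=0$ in general. For finite $k$, we take $j=\lfloor k/2\rfloor-1$ in (d) and $j=k-2$ in (e). For $k=\infty$, both (d) and (e) require all finite $j$. In each case $f_p$ converges in $\C^{j+2}$, and $h_p$ in $\C^j$.

We may assume that $h_p\not\equiv0$ along the sequence, and that the centers of $h_p$ converge. Then the maps $Y_i\Pi$ converge in $\C^j$, by Lemma \ref{lem:psi}. So their $j$th derivatives have a common modulus of continuity $\omega$. If $j\leq J-3$, Lemma \ref{lem:packet}(iv) gives
\begin{equation}\label{eq:e}
e(\lambda)\leq C\,(r/\lambda)^j\,\omega(r/\lambda)\qquad\text{for all }\lambda\geq1.
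\end{equation}

Suppose first that $h_{p_0}\not\equiv0$. Then the center, width, and height converge to those of $h_{p_0}$. So $\mathcal E$ and $\partial_b\mathcal E$ converge locally uniformly in $\lambda$. By \eqref{eq:e} with $j=0$ they decay uniformly as $\lambda\to\infty$, and therefore $e$ converges. Since the left side of \eqref{eq:lambda} is strictly decreasing, $\lambda_p\to\lambda_{p_0}$. Every limit point of $\beta_p$ is then a zero of $D_{p_0}$ in $B$, so $\beta_p\to\beta_{p_0}$ by uniqueness. Hence $g_p\to g_{p_0}$ in $\C^j$.

Now suppose that $h_{p_0}\equiv0$. Then $m\to0$, and we need $|w|_j\to0$. By Lemma \ref{lem:packet}(i),
$$
|w|_j\leq C\sqrt m\,\tau^{-j},\qquad\text{where}\quad\tau:=r/\lambda\leq1.
$$
This settles $j=0$, so let $j\geq1$. By \eqref{eq:lambda}, we may assume that one of the inequalities
\begin{equation}\label{eq:cases}
\lambda\leq2/\delta,\qquad\text{or}\qquad\sqrt m\leq2e(\lambda)/\delta
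\end{equation}
holds along the whole sequence. Note that $\delta$ is bounded away from zero.

Let $k<\infty$. Then $m/r^{2j}\to0$. In case (d) this holds because $2j\leq k-2$, and so $m/r^{2j}\leq C|h_p^{(2j)}|_0\to0$ by Lemma \ref{lem:height}. In case (e) it holds because $r$ is bounded below. Thus the first inequality in \eqref{eq:cases} gives $\sqrt m\,\tau^{-j}\to0$. The second one gives $\sqrt m\,\tau^{-j}\leq C\omega(\tau)$ by \eqref{eq:e}, which applies since $j\leq k-2=J-3$. If $\sqrt m\,\tau^{-j}$ were bounded away from zero along a subsequence, then $m\to0$ would force $\tau\to0$, and so $\omega(\tau)\to0$, a contradiction.

Finally let $k=\infty$. For every $a\geq1$, Lemma \ref{lem:packet}(iii) gives $e(\lambda)\leq C_a\lambda^{-a}$. So either inequality in \eqref{eq:cases} implies $\lambda\leq C_am^{-1/a}$. By Lemma \ref{lem:height}, $1/r\leq C_am^{-1/a}$ as well. Taking $a>4j$, we conclude that $\sqrt m\,\tau^{-j}\leq Cm^{1/2-2j/a}\to0$.
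\end{proof}

\begin{note}\label{note:free}
Suppose that one end of $I_p$ is free: $h_p$ is only assumed to vanish near the other end, and (a) is only required there. Then there is no closing problem. We take $w=0$, and solve \eqref{eq:z} with $z=0$ at the fixed end. Gronwall's inequality gives $|z|\leq C|h|_0$. So, after adjusting $\delta$ and $C_*$, Note \ref{note:reg} yields all the conclusions of Theorem \ref{thm:local}, with no condition on widths in (e).
\end{note}

\section{Proof of the Main Result}\label{sec:proof}
It remains to apply Theorem \ref{thm:local} repeatedly. Since $P$ is paracompact, a requirement which holds for all sufficiently small (or large) constants, locally uniformly in $p$, can be met by a continuous function of $p$. We use this fact without further mention.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We (I) normalize the family, (II) divide the change of curvature into small stages, (III) divide each stage into steps supported on short arcs, and (IV) verify the conclusions.

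\smallskip
\textbf{(I)}
Let $L_p$ be the length of $f_p$. Arclength divided by $L_p$ defines a $\C^k$-family of diffeomorphisms of $\Gamma$, each as smooth as $f_p$. Composition with these maps, or their inverses, preserves $\C^j$-families for $j\leq k$. So, after decreasing $\epsilon$, we may assume that $f_p$ has constant speed $L_p$. We write $s$ for arclength. Set
$$
H_p:=\tilde\kappa_p^2-\kappa_p^2,\qquad\Lambda_p:=1+\max(\rho\circ f_p)+\max\tilde\kappa_p+1/\min\kappa_p.
$$
Decrease $\epsilon$ so that $\rho\leq\Lambda_p$ at all points of $M$ within Euclidean distance $\epsilon(p)$ of $f_p(\Gamma)$. Put
$$
\delta_p:=\delta(\Lambda_p),\qquad\eta_p:=\frac{\delta_p}{72\,C_*(\Lambda_p)}.
$$

\smallskip
\textbf{(II)}
For $a=0,1,2,\dots$, let $t_a(p):=\min\{1,\;a\eta_p^2/(1+|H_p|_0)\}$. Starting with $f_p^0:=f_p$, we will construct $\C^2$-families $f_p^a$, of speed $L_p$ and squared curvature $\kappa_p^2+t_aH_p$, such that
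$$
|f_p^a-f_p^{a-1}|_1\leq2^{-a}\epsilon(p),
$$
and $f_p^a=f_p^{a-1}$ when $t_a(p)=t_{a-1}(p)$. Near any point of $P$ we have $t_a\equiv1$ for large $a$. So the sequence is locally eventually constant, and we let $\tilde f_p$ be its final value. Note that $\eta_p$ does not depend on $a$, although the curves $f_p^a$ may oscillate more and more rapidly.

\smallskip
\textbf{(III)}
Suppose that $f_p^{a-1}$ has been constructed. Choose a continuous function $\mu\colon P\to[4,\infty)$ so large that, for every integer $q>\mu(p)-2$,
$$
1/q<\epsilon(p),\qquad L_p/q\leq\delta_p,\qquad18L_p(1+L_p)/q\leq2^{-a}\epsilon(p),
$$
and $\osc\partial_s^2f_p^{a-1}\leq\delta_p/2$ on every subinterval of $\Gamma$ of length $1/q$. The functions $\theta_q(p):=\max\{0,1-|\mu(p)-q|\}$, $q\geq3$, sum to $1$, and at most two are nonzero at any $p$. For each $q$, choose a smooth partition of unity $\chi_{qi}$ on $\Gamma$, indexed by the points $i/(8q)\in\Gamma$, with $\chi_{qi}$ supported within distance $1/(8q)$ of that point. Let $I_{qi}\subset\Gamma$ consist of the points within distance $1/(2q)$ of $i/(8q)$. The functions
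$$
h_p^{qi}:=\big(t_a(p)-t_{a-1}(p)\big)\,\theta_q(p)\,\chi_{qi}H_p
$$
form $\C^{k-2}$-families, take values in $[0,\eta_p^2]$, and sum to $(t_a-t_{a-1})H_p$.

Take the pairs $(q,i)$ in lexicographic order. At step $(q,i)$, add $h_p^{qi}$ to the squared curvature of the current curve. This is done by applying Theorem \ref{thm:local}, over the open set $\{|\mu-q|<2\}\subset P$, to the restriction of the curve to $I_{qi}$, parametrized by arclength. If $I_{qi}$ contains an endpoint of $\Gamma$, we use Note \ref{note:free} instead. By (a), the new arc joins the rest of the curve. By (b), nothing changes when $h_p^{qi}\equiv0$. In particular the step is trivial outside the closed set $\{|\mu-q|\leq1\}$, so it extends to all of $P$. Near any point of $P$ only finitely many steps are nontrivial.

We check by induction that the hypotheses of Theorem \ref{thm:local} hold at each step. For fixed $p$, a point of $\Gamma$ lies in at most $18$ intervals $I_{qi}$ with $\theta_q(p)\neq0$. By (b), each previous step changed $\partial_s^2f$ by at most $\delta_p/72$. So the total change is at most $\delta_p/4$, and the current curve has $\osc\partial_s^2f\leq\delta_p$ on $I_{qi}$. Integrating from a fixed end shows that a step with index $q$ changes $f$ and $\partial_sf$ by at most $L_p/q$. So the current curve is within $2^{-a}\epsilon(p)$ of $f_p^{a-1}$ in the $\C^1$-norm, and hence within $\epsilon(p)$ of $f_p$. Its curvature lies between $\kappa_p$ and $\tilde\kappa_p$. Thus its restriction to $I_{qi}$ is a $(\Lambda_p,\delta_p)$-arc, as required. The outcome of all the steps is the desired family $f_p^a$.

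\smallskip
\textbf{(IV)}
The curves $\tilde f_p$ have curvature $\tilde\kappa_p$ and satisfy (1). They differ from $f_p$ only on intervals of length less than $\epsilon(p)$ which meet $\{H_p\neq0\}$, which gives (2). Locally in $P$ they are obtained in finitely many steps. So (c) shows that they are $\C^k$ and gives the last sentence of the theorem, while (d) gives (3).

Finally, near any point of an open set as in (4), we have $\max H_p\leq K'\min H_p$ for some constant $K'$. Fix a step, and suppose that $h=h_p^{qi}\not\equiv0$. Since $h$ is a constant multiple of $\chi_{qi}H_p$, Lemma \ref{lem:height} with $a=0$ bounds its width from below:
$$
r=\frac1m\int h\,ds\geq\frac{\int h\,ds}{C_0|h|_0}\geq\frac{L_p}{C_0K'}\int_\Gamma\chi_{qi}.
$$
This bound is locally uniform in $p$. So (e) applies at every step, which yields (4).
\end{proof}

\begin{thebibliography}{99}

\bibitem{bishop}
R.~L. Bishop, \emph{There is more than one way to frame a curve}, Amer. Math. Monthly \textbf{82} (1975), 246--251.

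\bibitem{bony}
J.-M. Bony, \emph{Sommes de carr\'es de fonctions d\'erivables}, Bull. Soc. Math. France \textbf{133} (2005), 619--639.

\bibitem{feldman1}
E.~A. Feldman, \emph{Deformations of closed space curves}, J. Differential Geom. \textbf{2} (1968), 67--75.

\bibitem{feldman2}
E.~A. Feldman, \emph{Nondegenerate curves on a Riemannian manifold}, J. Differential Geom. \textbf{5} (1971), 187--210.

\bibitem{ghomi}
M. Ghomi, \emph{$h$-Principles for curves and knots of constant curvature}, Geom. Dedicata \textbf{127} (2007), 19--35.

\bibitem{GR1}
M. Ghomi and M. Raffaelli, \emph{Deformations of curves with constant curvature}, arXiv:2407.01729.

\bibitem{GR2}
M. Ghomi and M. Raffaelli, \emph{$h$-Principles for smooth curves and knots with prescribed curvature}, arXiv:2510.05275.

\bibitem{gromov}
M. Gromov, \emph{Partial differential relations}, Springer-Verlag, Berlin, 1986.

\bibitem{koch}
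R. Koch and C. Engelhardt, \emph{Closed space curves of constant curvature consisting of arcs of circular helices}, J. Geom. Graph. \textbf{2} (1998), 17--31.

\bibitem{kuiper}
N.~H. Kuiper, \emph{On $C^1$-isometric imbeddings. I, II}, Indag. Math. \textbf{17} (1955), 545--556, 683--689.

\bibitem{mcatee}
J.~M. McAtee Ganatra, \emph{Knots of constant curvature}, J. Knot Theory Ramifications \textbf{16} (2007), 461--470.

\bibitem{nash1}
J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. (2) \textbf{60} (1954), 383--396.

\bibitem{nash2}
J. Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. (2) \textbf{63} (1956), 20--63.

\bibitem{wasem}
M. Wasem, \emph{$h$-Principle for curves with prescribed curvature}, Geom. Dedicata \textbf{184} (2016), 135--142.

\end{thebibliography}

\end{document}
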